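\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\qh}{\mathfrak h}
\newcommand{\qq}{\mathfrak q}
\newcommand{\qr}{\mathfrak r}
\newcommand{\HS}{\mathscr H}
\newcommand{\ES}{\mathscr E}
\newcommand{\YS}{\mathscr Y}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}

\begin{document}
\title{Eigenvalue inequalities on domains with rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
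\maketitle

\begin{abstract}
We prove two conjectures on Laplace eigenvalues for bodies of revolution in
$\R^d$, for every $d\ge3$ and every index. The first is the Levine--Weinberger
conjecture $\mu_{k+d}\le\lambda_k$ for the Neumann and Dirichlet eigenvalues,
which we obtain with strict inequality. The second is the
Payne--P\'olya--Weinberger conjecture that $\lambda_{k+1}/\lambda_k$ is at most
the ratio $\lambda_2/\lambda_1$ of the ball. We prove the latter also for
circular domains. No convexity, connectedness or boundary regularity is needed.
Both proofs construct trial functions just above the highest angular momentum
present in the lower Dirichlet spectrum. We do not settle the conjectures for
domains without symmetry.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$ be non-empty, bounded and open. We denote by
$\lambda_1\le\lambda_2\le\dots$ and $0=\mu_1\le\mu_2\le\dots$ the min-max values
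of the quadratic form
\[
 \qh(u):=\int_\Omega|\nabla u|^2\dd x
\]
on $H^1_0(\Omega)$ and $H^1(\Omega)$, respectively. The $\lambda_k$ are the
Dirichlet eigenvalues. The $\mu_k$ are the Neumann eigenvalues whenever the
Neumann spectrum is discrete, e.g.\ if $\Omega$ is Lipschitz. Let $j_\nu$ be the
first positive zero of the Bessel function $J_\nu$. This article deals with the
conjectured inequalities
\begin{equation}\label{eq:conj}
 \mu_{k+d}\le\lambda_k
 \qquad\text{and}\qquad
 \frac{\lambda_{k+1}}{\lambda_k}\le\frac{j_{d/2}^2}{j_{d/2-1}^2}
 \qquad(k=1,2,\dots).
\end{equation}
The first goes back to Levine and Weinberger~\cite{LW86} (see
\cite[Conj.~3.2.42]{LMP23}), and the second to Payne, P\'olya and
Weinberger~\cite{PPW56}.

\subsection{The basic example: the ball}

Both inequalities have a simple explanation on the unit ball. Let $\ell$ be the
highest degree of a spherical harmonic occurring in a Dirichlet eigenfunction
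with eigenvalue at most $\lambda_k$. Then $\lambda_k\ge j_{\ell+d/2-1}^2$, and
every function of degree $\ell+1$ is orthogonal to all these eigenfunctions.
The lowest Dirichlet eigenvalue of degree $\ell+1$ is $j_{\ell+d/2}^2$, and this
bounds $\lambda_{k+1}$. The lowest Neumann eigenvalue of degree $\ell+1$ lies
below $j_{\ell+d/2-1}^2$ and has multiplicity at least $d$. It supplies $d$
Neumann eigenvalues without a Dirichlet counterpart.

We show that this mechanism survives when the radial variable can no longer be
separated.

\subsection{The main results}

\begin{definition}\label{def:sym}
Let $d\ge3$.
\begin{enumerate}
\item We call $\Omega$ a \emph{body of revolution} if it is invariant under
 $(y,t)\mapsto(Ay,t)$ for all $A\in\mathrm O(d-1)$, where
 $(y,t)\in\R^{d-1}\times\R$.
\item We call $\Omega$ \emph{circular} if it is invariant under
 $(z,t)\mapsto(\e^{\im\varphi}z,t)$ for all $\varphi\in\R$. Here
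 $\R^d=\C^n\times\R$ for odd $d$; for even $d$ we have $\R^d=\C^n$ and omit $t$.
\end{enumerate}
\end{definition}

In both cases $L^2(\Omega)$ is an orthogonal sum of spaces $\HS_\ell$ of
functions with angular momentum $\ell$, see Section~\ref{sec:red}. We write
$\ell(k)\ge0$ for the largest $\ell$ such that $\HS_\ell$ contains a Dirichlet
eigenfunction with eigenvalue at most $\lambda_k$. Let $h_\ell$ be the dimension
of the space $\YS_\ell$ of spherical harmonics of degree $\ell$ on $\Sph^{d-2}$.
Note that $h_\ell\ge d-1$ for $\ell\ge1$.

\begin{theorem}\label{thm:lw}
Let $\Omega\subset\R^d$ be a body of revolution, $d\ge3$. Then
\[
 \mu_{k+d}\le\mu_{k+1+h_{\ell(k)+1}}<\lambda_k\qquad\text{for all }k\ge1.
\]
\end{theorem}

\begin{theorem}\label{thm:ppw}
Let $\Omega\subset\R^d$ be a body of revolution or circular, $d\ge3$. Then
\[
 \frac{\lambda_{k+1}}{\lambda_k}
 \le\frac{j_{\ell(k)+d/2}^2}{j_{\ell(k)+d/2-1}^2}
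 \le\frac{j_{d/2}^2}{j_{d/2-1}^2}\qquad\text{for all }k\ge1.
\]
\end{theorem}

The shift $d$ is optimal for $d=3$, and the last constant is optimal for every
$d$ and $k$, see Section~\ref{sec:ex}.

\begin{remark}
If $\Omega$ is Lipschitz and $\lambda$ is not a Dirichlet eigenvalue, then the
Dirichlet-to-Neumann operator of $-\Delta-\lambda$ has exactly
$\#\{i:\mu_i<\lambda\}-\#\{i:\lambda_i<\lambda\}$ negative eigenvalues
\cite{Fr91,AM12}. Theorem~\ref{thm:lw} says that on a body of revolution this
number is at least $d$ as soon as $\lambda>\lambda_1$.
\end{remark}

\subsection{Purpose of this article and outlook}

Our aim is to treat \eqref{eq:conj} for all indices and all $d\ge3$ on a class of
domains with no restriction on curvature or topology. The meridian section of a
body of revolution can be any bounded open subset of a half-plane. The main step
is Proposition~\ref{prp:key}, which compares the Neumann ground state of one
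angular momentum with the Dirichlet ground state of the preceding one.

The results fall short of the full conjectures, and the symmetry is essential in
our proofs. It makes the trial functions orthogonal to arbitrarily many
Dirichlet eigenfunctions, and we have no substitute for this on a general domain.

\subsection{Related works}

\subsubsection*{Neumann and Dirichlet eigenvalues}
The first inequality in \eqref{eq:conj} is known for convex domains, by
Payne~\cite{Pa55} in the plane and by Levine and Weinberger~\cite{LW86} in
general. Without convexity, Friedlander~\cite{Fr91} proved
$\mu_{k+1}\le\lambda_k$ using the Dirichlet-to-Neumann operator.
Filonov~\cite{Fi05} gave a variational proof of the strict inequality, and we use
his way of adding a solution of the Helmholtz equation to a Dirichlet spectral
subspace. Rohleder~\cite{Ro25,Ro26} settled the conjecture for simply connected
planar Lipschitz domains. The inequality $\mu_3<\lambda_1$ is due to Tang and
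Zhang~\cite{TZ26} for $d=2$ and to Filonov~\cite{Fi26b} for $d\ge3$. For larger
shifts in high dimensions, in particular on convex domains, see~\cite{Fi26a}.

\subsubsection*{Ratios of Dirichlet eigenvalues}
Ashbaugh and Benguria proved the second inequality in \eqref{eq:conj} for $k=1$
in~\cite{AB92} and for $k=2,3$ in~\cite{AB93}. The case $k=4$ is proved by Song
and Zhang~\cite{SZ26}, and also in~\cite{X26}. Huang, Song, Zhou and
Zou~\cite{HSZZ26a} obtained all indices in the plane.

Our proof of Theorem~\ref{thm:ppw} draws on these works in three places. The
radial multiplier is the one of~\cite{AB92}. Lemma~\ref{lem:rad} is a radial
version of the form identity of Song and Zhang (see also
\cite[Sec.~2.1]{HSZZ26b}). The idea of choosing the centre together with a
function in a spectral subspace appears in~\cite{HSZZ26a}. What we add is the
passage to the highest angular momentum, after which only one coordinate of the
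centre has to be chosen.

\subsection{Structure of this article}
Section~\ref{sec:forms} contains the reduction of the forms by symmetry and some
facts on Bessel zeros. We prove Theorem~\ref{thm:lw} in Section~\ref{sec:lw} and
Theorem~\ref{thm:ppw} in Section~\ref{sec:ppw}; these two sections are independent
of each other. Section~\ref{sec:ex} contains examples.

\section{Quadratic forms and angular momentum}\label{sec:forms}

\subsection{Preliminaries: reduction by symmetry}\label{sec:red}

All function spaces are complex, and norms and forms of vector-valued functions
are summed over the components. We set
\[
 \qq_\lambda(u):=\qh(u)-\lambda\|u\|^2 ,
\]
and use the same symbol for the associated sesquilinear form.

Let $\Omega$ be a body of revolution and write $y=\varrho\theta$ with
$\varrho=|y|$. The \emph{meridian section} and its slices are
\[
 \omega:=\{(\varrho,t):\varrho>0,\ (\varrho\theta,t)\in\Omega\},
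 \qquad \omega_t:=\{\varrho:(\varrho,t)\in\omega\}.
\]
The spaces
$\HS_\ell:=L^2(\omega,\varrho^{d-2}\dd\varrho\dd t)\otimes\YS_\ell$, $\ell\ge0$,
reduce both the Dirichlet and the Neumann form. If $Y\in\YS_\ell$ is normalised,
then
\begin{equation}\label{eq:red}
 \qh(vY)=\int_\omega\Bigl(|\partial_\varrho v|^2+|\partial_tv|^2
   +\frac{c_\ell}{\varrho^2}|v|^2\Bigr)\varrho^{d-2}\dd\varrho\dd t,
 \qquad c_\ell:=\ell(\ell+d-3).
\end{equation}
The functions $vY$ with $Y$ fixed also form a reducing subspace. The axis has
codimension at least two and hence capacity zero. Therefore the functions $vY$
with $v\in C_c^\infty(\omega)$ are a core for the Dirichlet form in this subspace.

If $\Omega$ is circular, we set instead
\[
 \HS_\ell:=\{u\in L^2(\Omega):u(\e^{\im\varphi}z,t)=\e^{\im\ell\varphi}u(z,t)
 \text{ for all }\varphi\},\qquad\ell\in\mathbb Z .
\]
These spaces again reduce the forms. Complex conjugation interchanges $\HS_\ell$
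and $\HS_{-\ell}$, so $\ell(k)\ge0$. If $x_0$ is a fixed point of the action,
then $\HS_\ell\cap C_c^\infty(\Omega\setminus\{x_0\})$ is a core for the
Dirichlet form in $\HS_\ell$.

In either case, $\ES$ denotes the span of all Dirichlet eigenfunctions with
eigenvalue at most $\lambda_k$. We have
\begin{equation}\label{eq:E}
 \dim\ES\ge k,\qquad \qq_{\lambda_k}\le0\ \text{ on }\ES,\qquad
 \ES\subset\bigoplus_{\ell\le\ell(k)}\HS_\ell .
\end{equation}

\subsection{Bessel forms and Bessel zeros}

For $\nu\ge0$ and a Lipschitz function $f$ with compact support in $(0,\infty)$
let
\[
 \qr_\nu(f):=\int_0^\infty\Bigl(|f'|^2+\frac{\nu^2}{r^2}|f|^2\Bigr)r\dd r,
 \qquad \|f\|_*^2:=\int_0^\infty|f|^2\,r\dd r .
\]

\begin{lemma}\label{lem:interval}
Let $0\le r_1<r_2<\infty$ and $L:=\log(r_2/r_1)\in(0,\infty]$. For
$f\in C_c^\infty(r_1,r_2)$ we have
\[
 \qr_\nu(f)\ge\frac{T}{r_2^2}\|f\|_*^2,\qquad\text{where}\quad
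 T:=\max\Bigl\{j_\nu^2,\ \nu^2+\frac{\pi^2}{L^2}\Bigr\}.
\]
\end{lemma}
\begin{proof}
The lowest eigenvalue of the form on $(0,r_2)$ is $j_\nu^2/r_2^2$. Moreover, the
Poincar\'e inequality in the variable $\log r$ gives
$\qr_\nu(f)\ge(\nu^2+\pi^2/L^2)\int|f|^2r^{-1}\dd r$, and $r^{-1}\ge r/r_2^2$ on
the support of $f$.
\end{proof}

We use two published facts on Bessel zeros. The function $\nu\mapsto j_\nu$ is
concave on $[0,\infty)$ by~\cite{El77}. Hence its logarithm is concave, and
\begin{equation}\label{eq:mono}
 \nu\mapsto j_{\nu+1}/j_\nu\quad\text{is non-increasing.}
\end{equation}
Moreover, $j_\nu>\nu+2^{-1/3}|a_1|\nu^{1/3}$ for $\nu>0$ by~\cite{QW99}, where
$a_1=-2.3381\ldots$ is the first zero of the Airy function. In particular,
\begin{equation}\label{eq:qw}
 j_\nu>\nu+1.855\,\nu^{1/3}.
\end{equation}

\begin{lemma}\label{lem:bessel}
Let $\nu\in\{0,\frac12,1,\frac32,\dots\}$ and $\kappa:=(\nu+1)^{2/3}$. Then
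\[
 \tfrac{38}{39}\,(j_\nu^2-\nu^2)>2\nu+1+\tfrac{15}7\kappa^2+\tfrac87\kappa .
\]
\end{lemma}
\begin{proof}
For $\nu<4$ we use the standard values of $j_\nu$, rounded down:
\[
\begin{array}{l|cccccccc}
 \nu&0&1/2&1&3/2&2&5/2&3&7/2\\\hline
 j_\nu>&2.4&3.1&3.8&4.4&5.1&5.7&6.3&6.9\\
 \text{left side}>&5.6&9.1&13.0&16.6&21.4&25.5&29.9&34.4\\
 \text{right side}<&4.3&7.2&10.3&13.4&16.7&20.1&23.5&27.1
\end{array}
\]
For $\nu\ge4$ set $s:=\nu^{1/3}>1.58$. By \eqref{eq:qw}, the left side exceeds
$3.61s^4+3.35s^2$. Concavity of the powers $1/3$ and $2/3$ gives
\[
 \kappa^2\le(s^3+1)\Bigl(s+\frac1{3s^2}\Bigr)=s^4+\frac43s+\frac1{3s^2},
 \qquad \kappa\le s^2+\frac2{3s}.
\]
The right side is therefore at most $2.15s^4+2s^3+1.15s^2+2.86s+1.77$. The
difference of the two sides is at least
\[
 s^3(1.46s-2)+s(2.2s-2.86)-1.77\ge4\cdot0.3+1.58\cdot0.6-1.77>0.\qedhere
\]
\end{proof}

\section{Neumann and Dirichlet eigenvalues}\label{sec:lw}

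In this section, $\Omega$ is a body of revolution, and $\lambda^{(\ell)}$ is the
lowest Dirichlet eigenvalue in $\HS_\ell$.

\subsection{Auxiliary constants}

Fix $\ell\ge0$ and set
\begin{equation}\label{eq:const}
\begin{gathered}
 \nu:=\ell+\frac{d-3}2,\qquad \kappa:=(\nu+1)^{2/3}\ge1,\qquad
 X_*:=1+\frac1\kappa,\\
 b^2:=\frac1{(\kappa+1)X_*^\kappa},\qquad
 r_0^2:=\frac{\kappa^2+\kappa^3}{1-b^2/4},\qquad R^2:=X_*r_0^2,
\end{gathered}
\end{equation}
with $b,r_0,R>0$. We have
\begin{equation}\label{eq:cl}
 c_\ell+\frac{(d-3)^2}4=\nu^2,\qquad c_{\ell+1}\le(\nu+1)^2=\kappa^3 .
\end{equation}
Since $X_*^\kappa\ge2$, we have $1-b^2/4\ge(\kappa+\frac78)/(\kappa+1)$, and thus
$R^2\le\kappa(\kappa+1)^3/(\kappa+\frac78)$. Together with
$(\kappa+1)^2\le(\kappa+\frac78)(\kappa+\frac87)$ this gives
\begin{equation}\label{eq:R}
 \nu^2<R^2\le(\kappa+1)^3
 \qquad\text{and}\qquad
 R^2\le\kappa^3+\tfrac{15}7\kappa^2+\tfrac87\kappa .
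\end{equation}
As $\kappa^3-\nu^2=2\nu+1$, Lemma~\ref{lem:bessel} shows that
$R^2-\nu^2<\frac{38}{39}(j_\nu^2-\nu^2)$, or equivalently
\begin{equation}\label{eq:gamma}
 \gamma:=\frac{R^2+(j_\nu^2-\nu^2)/39}{j_\nu^2}<1 .
\end{equation}

For a bounded open set $S\subset(0,\infty)$ we measure the part of $S$ beyond
$r_0$ by
\[
 p(S):=\kappa(\kappa+1)\int_{\{\xi>0\,:\,r_0\sqrt\xi\in S\}}
        \xi^{\kappa-1}(\xi-1)_+\dd\xi .
\]
The next lemma says that a slice with a low Dirichlet eigenvalue has a large
value of $p$.

\begin{lemma}\label{lem:slice}
For every bounded open $S\subset(0,\infty)$ and $f\in C_c^\infty(S)$ we have
\[
 \qr_\nu(f)+b^2\bigl(p(S)-1\bigr)\|f\|_*^2
 \ge\bigl(2\gamma^{-1/2}-1\bigr)\|f\|_*^2 .
\]
\end{lemma}
\begin{proof}
Since $p$ is monotone under inclusion, we can treat the components of $S$
separately. So let $S=(r_1,r_2)$, and let $L$ and $T$ be as in
Lemma~\ref{lem:interval}. Define
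\[
 \Pi(X):=\kappa(\kappa+1)\int_0^X\xi^{\kappa-1}(\xi-1)_+\dd\xi .
\]
This function is convex on $[0,\infty)$, and
$\Pi(X)=1+X^\kappa(\kappa X-\kappa-1)$ for $X\ge1$. Hence $\Pi(X_*)=1$ and
$b^2\Pi'(X_*)=1/X_*$, so that
\begin{equation}\label{eq:tangent}
 b^2\bigl(\Pi(X)-1\bigr)\ge X/X_*-1\qquad(X\ge0).
\end{equation}
For $0\le a\le1$ we have $(a\xi-1)_+\le a(\xi-1)_+$, and therefore
$\Pi(aX)\le a^{\kappa+1}\Pi(X)$. We apply this twice, with
\[
 X:=r_2^2/r_0^2,\qquad \sigma:=2(\kappa+1)L,\qquad
 c:=(1-\e^{-\sigma})^{1/(\kappa+1)}\in(0,1],
\]
and obtain
\[
 p(S)=\Pi(X)-\Pi(\e^{-2L}X)\ge(1-\e^{-\sigma})\Pi(X)\ge\Pi(cX).
\]
By \eqref{eq:tangent},
\begin{equation}\label{eq:amgm}
 \frac T{r_2^2}+b^2\bigl(p(S)-1\bigr)
 \ge\frac T{r_2^2}+\frac{cr_2^2}{R^2}-1\ge\frac{2\sqrt{cT}}R-1 .
\end{equation}
Bernoulli's inequality, the bound $\e^\sigma-1\ge\sigma^2$ and the definition of
$T$ give
\[
 \frac1c=\Bigl(1+\frac1{\e^\sigma-1}\Bigr)^{1/(\kappa+1)}
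 \le1+\frac1{4(\kappa+1)^3L^2}
 \le1+\frac{T-\nu^2}{4\pi^2(\kappa+1)^3}.
\]
Using $R^2\le(\kappa+1)^3$ and $4\pi^2>39$, we conclude that
\[
 \frac{R^2}{cT}\le\frac{R^2+(T-\nu^2)/39}T\le\gamma .
\]
The last step holds because $T\ge j_\nu^2$ and the middle expression is
decreasing in $T$ by \eqref{eq:R}. The assertion now follows from
\eqref{eq:amgm} and Lemma~\ref{lem:interval}.
\end{proof}

\subsection{Ground states of neighbouring angular momenta}

\begin{proposition}\label{prp:key}
For every $\ell\ge0$ there is a subspace
$\mathscr W\subset H^1(\Omega)\cap\HS_{\ell+1}$ of dimension $h_{\ell+1}$ on
which $\qq_{\lambda^{(\ell)}}$ is negative definite.
\end{proposition}
\begin{proof}
By scaling we may assume that $\lambda^{(\ell)}=1$. With the constants
\eqref{eq:const}, let
\[
 w_s(\varrho,t):=\varrho^\kappa\e^{-b|t-s|/2},\qquad s\in\R .
\]
For a normalised $Y\in\YS_{\ell+1}$, the function $w_sY$ is locally Lipschitz on
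$\R^d$ because $\kappa\ge1$. It therefore belongs to $H^1(\Omega)$, and
$\qq_1(w_sY)$ is independent of $Y$ by \eqref{eq:red}. If this number is negative
for some $s$, we take $\mathscr W:=w_s\YS_{\ell+1}$. Assume, on the contrary,
that it is non-negative for all $s$.

\emph{Step 1: an averaged bound for the slices.} By \eqref{eq:red} and
\eqref{eq:cl},
\begin{align*}
 0\le\qq_1(w_sY)
 &=\int_\omega\Bigl(\kappa^2+c_{\ell+1}-\Bigl(1-\frac{b^2}4\Bigr)\varrho^2\Bigr)
    \varrho^{2\kappa+d-4}\e^{-b|t-s|}\dd\varrho\dd t\\
 &\le\Bigl(1-\frac{b^2}4\Bigr)\int_\omega(r_0^2-\varrho^2)
    \varrho^{2\kappa+d-4}\e^{-b|t-s|}\dd\varrho\dd t .
\end{align*}
Substitute $\xi=\varrho^2/r_0^2$ and set $K:=\kappa+(d-3)/2\ge\kappa$. Up to a
positive constant, $(r_0^2-\varrho^2)\varrho^{2\kappa+d-4}\dd\varrho$ becomes
$K(K+1)\xi^{K-1}(1-\xi)\dd\xi$. The part $\xi<1$ of a slice contributes at most
\[
 K(K+1)\int_0^1\xi^{K-1}(1-\xi)\dd\xi=1 .
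\]
The part $\xi>1$ contributes at most $-P(t)$, where $P(t):=p(\omega_t)$, since
$K\ge\kappa$. The function $P$ is measurable, bounded and compactly supported,
and we have shown that
\begin{equation}\label{eq:avg}
 \int_\R\e^{-b|t-s|}P(t)\dd t\le\int_\R\e^{-b|t-s|}\dd t=\frac2b
 \qquad(s\in\R).
\end{equation}

\emph{Step 2: a form inequality along the axis.} The operator
$G:=(-\partial_t^2+b^2)^{-1}$ in $L^2(\R)$ has the kernel $\e^{-b|t-s|}/(2b)$,
so \eqref{eq:avg} reads $b^2(GP)(s)\le1$. The Schur test on $\{P>0\}$ with the
weight $P^{1/2}$ gives $\|b^2P^{1/2}GP^{1/2}\|\le1$. Hence
$\|bP^{1/2}G^{1/2}\|\le1$, which means that
\begin{equation}\label{eq:axis}
 \int_\R|\eta'|^2\dd t\ge b^2\int_\R\bigl(P(t)-1\bigr)|\eta|^2\dd t
 \qquad(\eta\in H^1(\R)).
\end{equation}

\emph{Step 3: the Dirichlet form.} Let $v\in C_c^\infty(\omega)$, let now
$Y\in\YS_\ell$ be normalised, and set $f:=\varrho^{(d-3)/2}v$. By \eqref{eq:red},
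\eqref{eq:cl} and an integration by parts in $\varrho$,
\[
 \qh(vY)=\int_\R\Bigl(\qr_\nu\bigl(f(\cdot,t)\bigr)
          +\|\partial_tf(\cdot,t)\|_*^2\Bigr)\dd t,
 \qquad \|vY\|^2=\int_\R\|f(\cdot,t)\|_*^2\dd t .
\]
We apply \eqref{eq:axis} for each $\varrho$, and then Lemma~\ref{lem:slice} with
$S=\omega_t$ for each $t$. This yields
\[
 \qh(vY)\ge\bigl(2\gamma^{-1/2}-1\bigr)\|vY\|^2 .
\]
As these functions form a core, \eqref{eq:gamma} implies $\lambda^{(\ell)}>1$,
a contradiction.
\end{proof}

\subsection{Weak solutions and the eigenvalue count}

We need one more trial function, of angular momentum zero. As in
\cite{Fr91,Fi05}, we take a solution of the Helmholtz equation.

\begin{lemma}\label{lem:sol}
For every $\lambda>0$ there is $u_0\in H^1(\Omega)\cap\HS_0$ such that
$\qq_\lambda(u_0)<0$ and $\qq_\lambda(u_0,\phi)=0$ for all
$\phi\in H_0^1(\Omega)$.
\end{lemma}
\begin{proof}
Let $F(y)$ be the mean of $\e^{\im y\cdot\theta}$ over $\theta\in\Sph^{d-2}$.
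For $0<\varepsilon<\sqrt\lambda$ set
$u_0(y,t):=F(\varepsilon y)\exp(\im t\sqrt{\lambda-\varepsilon^2})$. Then
$-\Delta u_0=\lambda u_0$ on $\R^d$, which gives the second property. Moreover,
\[
 \qq_\lambda(u_0)=\varepsilon^2\int_\Omega
 \bigl(|(\nabla F)(\varepsilon y)|^2-|F(\varepsilon y)|^2\bigr)\dd y\dd t .
\]
This is negative for small $\varepsilon$, since $F(0)=1$ and $\nabla F(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lw}]
Let $\lambda:=\lambda_k$ and $\ell:=\ell(k)$, so that
$\lambda^{(\ell)}\le\lambda$. Take $\mathscr W$ from Proposition~\ref{prp:key}
and $u_0$ from Lemma~\ref{lem:sol}, and set
\[
 \mathscr V:=\ES+\C u_0+\mathscr W\subset H^1(\Omega).
\]
The three summands are mutually $\qq_\lambda$-orthogonal by
Lemma~\ref{lem:sol} and \eqref{eq:E}. The form is non-positive on the first and
negative definite on the other two. Hence the sum is direct, and
$\dim\mathscr V\ge k+1+h_{\ell+1}$. Moreover, $\qq_\lambda(u)\le0$ for
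$u\in\mathscr V$, and equality implies $u\in\ES$.

Let $Q$ be the spectral projection of the Neumann Laplacian for $[0,\lambda)$.
We claim that $Q$ is injective on $\mathscr V$. Let $u\in\mathscr V$ and $Qu=0$.
By the spectral theorem, $\qq_\lambda(u)\ge0$. Thus $\qq_\lambda(u)=0$, and $u$
lies in the Neumann eigenspace for $\lambda$ as well as in
$\ES\subset H_0^1(\Omega)$. Testing with restrictions of functions in
$C_c^\infty(\R^d)$, we see that the extension of $u$ by zero solves
$-\Delta u=\lambda u$ in $\R^d$. Its Fourier transform is then supported on a
sphere, so $u=0$.

The range of $Q$ therefore has dimension at least $k+1+h_{\ell+1}\ge k+d$, and
the min-max principle finishes the proof.
\end{proof}

\section{Ratios of consecutive Dirichlet eigenvalues}\label{sec:ppw}

In this section we fix $\ell\ge0$ and change the meaning of $\nu$:
\[
 \nu:=\ell+\frac d2-1,\qquad \alpha:=j_\nu,\qquad \beta:=j_{\nu+1}.
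\]

\subsection{A radial form inequality}

Let $y_0(r):=J_\nu(\alpha r)$, and let $y_1(r)$ be the positive multiple of
$J_{\nu+1}(\beta r)$ with $y_1'(1)=y_0'(1)$. Following~\cite{AB92}, we set
\[
 g(r):=y_1(r)/y_0(r)\quad(0<r<1),\qquad g(r):=1\quad(r\ge1).
\]
Both $y_0$ and $y_1$ are positive on $(0,1)$ and have a simple zero at $1$. Hence
$g$ is smooth on $[0,1]$ and positive on $(0,\infty)$, with $g(0)=0$ and $g(1)=1$.

\begin{lemma}\label{lem:rad}
We have $g\le1$. Moreover, every smooth function $f$ with compact support in
$(0,\infty)$ and values in a Hilbert space satisfies
\[
 \qr_{\nu+1}(gf)-\beta^2\|gf\|_*^2\le\qr_\nu(f)-\alpha^2\|f\|_*^2 .
\]
\end{lemma}
\begin{proof}
Let $W:=r(y_0y_1'-y_0'y_1)=ry_0^2g'$. Bessel's equation gives
\[
 W'=ry_0y_1\Bigl(\frac{2\nu+1}{r^2}-(\beta^2-\alpha^2)\Bigr),
 \qquad W(0)=W(1)=0 .
\]
The bracket is strictly decreasing, and it must change sign in $(0,1)$. Hence
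\begin{equation}\label{eq:gap}
 \beta^2-\alpha^2>2\nu+1
\end{equation}
and $W\ge0$ on $[0,1]$. Thus $g$ is non-decreasing and $g\le1$. Furthermore,
$W=O((1-r)^3)$ as $r\to1$, so $g'=O(1-r)$ and $1-g^2=O((1-r)^2)$.

On $(0,1)$ write $f=y_0\psi$, so that $gf=y_1\psi$. For $a<1$, integration by
parts gives
\[
 \int_0^a\Bigl(|f'|^2+\Bigl(\frac{\nu^2}{r^2}-\alpha^2\Bigr)|f|^2\Bigr)r\dd r
 =\int_0^ay_0^2|\psi'|^2r\dd r+a\,(y_0y_0'|\psi|^2)(a).
\]
The same formula holds with $gf$, $\nu+1$, $\beta$, $y_1$ in place of $f$, $\nu$,
$\alpha$, $y_0$. The difference of the two boundary terms is
\[
 a\Bigl((1-g^2)\frac{y_0'}{y_0}-gg'\Bigr)(a)\,|f(a)|^2,
\]
and this tends to $0$ as $a\to1$. The right side of the asserted inequality minus
its left side therefore equals
\[
 \int_0^1(1-g^2)y_0^2|\psi'|^2r\dd r
 +\int_1^\infty\Bigl(\beta^2-\alpha^2-\frac{2\nu+1}{r^2}\Bigr)|f|^2r\dd r ,
\]
which is non-negative by \eqref{eq:gap}.
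\end{proof}

\subsection{Raising the angular momentum}

We define a space $\mathscr K$ of functions on $\Sph^{d-1}$ and a map $\Theta$
from $\mathscr K$ into vector-valued functions.
\begin{enumerate}
\item For a body of revolution, fix normalised $Y\in\YS_\ell$ and
 $Y^+\in\YS_{\ell+1}$, and write $(y,t)=(\theta\sin\vartheta,\cos\vartheta)$.
 Let $\mathscr K$ consist of the functions $a(\vartheta)Y(\theta)$ with
 $a\in C_c^\infty(0,\pi)$, and set
 \[
  \Theta(aY):=\bigl(a\sin\vartheta\;Y^+,\ a\cos\vartheta\;Y\bigr).
 \]
\item For a circular domain, let $\mathscr K$ consist of the smooth functions with
 $u(\e^{\im\varphi}z,t)=\e^{\im\ell\varphi}u(z,t)$, and set
 \[
  \Theta u:=(z_1u,\dots,z_nu,tu).
 \]
\end{enumerate}
In both cases we call $tu$ the \emph{axial component} of $\Theta u$; it is absent
for circular domains in even dimension. All other components have angular
momentum $\ell+1$.

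\begin{lemma}\label{lem:ang}
Let $\nabla_\Sph$ be the gradient on $\Sph^{d-1}$. For $u\in\mathscr K$ we have,
with norms in $L^2(\Sph^{d-1})$,
\[
 \|\Theta u\|=\|u\|,\qquad
 \|\nabla_\Sph\Theta u\|^2=\|\nabla_\Sph u\|^2+(2\nu+1)\|u\|^2,\qquad
 \|\nabla_\Sph u\|^2\ge\ell(\ell+d-2)\|u\|^2 .
\]
\end{lemma}
\begin{proof}
The first assertion is clear. The third holds because $u$ is orthogonal to all
polynomials of degree less than $\ell$. For the second, note that
$2\nu+1=2\ell+d-1$.

For a body of revolution we have
\[
 \|\nabla_\Sph(aY)\|^2=\int_0^\pi\Bigl(|a'|^2+\frac{c_\ell|a|^2}{\sin^2\vartheta}
 \Bigr)\sin^{d-2}\vartheta\dd\vartheta .
\]
The claim follows from
\[
 |(a\sin\vartheta)'|^2+|(a\cos\vartheta)'|^2=|a'|^2+|a|^2,\qquad
 \frac{c_{\ell+1}\sin^2\vartheta+c_\ell\cos^2\vartheta}{\sin^2\vartheta}
 =\frac{c_\ell}{\sin^2\vartheta}+2\ell+d-2 .
\]

For a circular domain, let $\zeta_i$ run through $z_1,\dots,z_n,t$. On the sphere
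we have $\sum|\zeta_i|^2=1$, $\sum|\nabla_\Sph\zeta_i|^2=d-1$ and
$\sum\overline{\zeta_i}\,\nabla_\Sph\zeta_i=\im Z$, where $Z$ is the vector field
generating the circle action. Since $Z\cdot\nabla_\Sph u=\im\ell u$, we obtain
\[
 |\nabla_\Sph\Theta u|^2
 =|\nabla_\Sph u|^2+(d-1)|u|^2
   +2\operatorname{Re}\bigl(\im u\,\overline{Z\cdot\nabla_\Sph u}\bigr)
 =|\nabla_\Sph u|^2+(d-1+2\ell)|u|^2 .\qedhere
\]
\end{proof}

Let $\HS'\subset\HS_\ell$ be the space of all functions $vY$, with $Y$ as fixed
above, for a body of revolution, and let $\HS':=\HS_\ell$ for a circular domain.
Use polar coordinates with radius $r$ about a point $x_c:=(0,c)$ of the $t$-axis,
or about the origin if there is no variable $t$. Applying the isometry $\Theta$
on each sphere, we obtain a map
\[
 T_cu:=g(r)\,\Theta u\qquad(u\in\HS').
\]
It is an injective contraction for the $L^2(\Omega)$-norms, since $0<g\le1$.

\begin{proposition}\label{prp:raise}
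If $u\in\HS'\cap H_0^1(\Omega)$, then all components of $T_cu$ belong to
$H_0^1(\Omega)$, and
\[
 \qq_{\beta^2}(T_cu)\le\qq_{\alpha^2}(u).
\]
\end{proposition}
\begin{proof}
Let first $u$ belong to the core described in Section~\ref{sec:red}, so that $u$
vanishes near the centre. Then $T_cu$ is Lipschitz with compact support in
$\Omega$. Regard $f:=r^{d/2-1}u$ as a function of $r$ with values in
$\mathscr K$, and set
\[
 m(r):=\|\nabla_\Sph f(r)\|^2-\ell(\ell+d-2)\|f(r)\|^2 .
\]
Note that $\ell(\ell+d-2)+(d/2-1)^2=\nu^2$. By Lemma~\ref{lem:ang} we have
$m\ge0$ and
\[
 \qh(u)=\qr_\nu(f)+\int_0^\infty m\,\frac{\dd r}r,\qquad
 \qh(T_cu)=\qr_{\nu+1}(gf)+\int_0^\infty g^2m\,\frac{\dd r}r .
\]
Moreover, $\|u\|=\|f\|_*$ and $\|T_cu\|=\|gf\|_*$. Lemma~\ref{lem:rad} now gives
the inequality on the core. In particular, $T_c$ is bounded there for the
$H^1$-norms, and both assertions extend to the closure.
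\end{proof}

\subsection{The choice of the centre}

\begin{proof}[Proof of Theorem~\ref{thm:ppw}]
Let $\ell:=\ell(k)$, and scale $\Omega$ so that $\lambda_k=\alpha^2$. The space
$\ES':=\ES\cap\HS'$ is finite-dimensional and non-zero. Since $\HS'$ reduces the
Dirichlet Laplacian, a function in $\HS'$ which is orthogonal to $\ES'$ is
orthogonal to $\ES$.

We look for $c$ and $u\in\ES'\setminus\{0\}$ such that all components of $T_cu$
are orthogonal to $\ES$. The non-axial components lie in $\HS_{\ell+1}$, so they
are orthogonal to $\ES$ by \eqref{eq:E}. If there is no axial component, any
$u\ne0$ will do.

Otherwise, the axial component is $\chi_cu\in\HS'$, where
\[
 \chi_c(x):=g(|x-x_c|)\,\frac{t-c}{|x-x_c|}.
\]
Let $M(c)$ be the compression to $\ES'$ of the multiplication by $\chi_c$. This
is a Hermitian matrix depending continuously on $c$. It is positive definite if
$c<\inf_\Omega t$ and negative definite if $c>\sup_\Omega t$. Its lowest
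eigenvalue therefore vanishes for some $c$, and we choose $u\ne0$ in the kernel.

The components of $T_cu$ now lie in $H_0^1(\Omega)\cap\ES^\perp$, and $\ES$
contains the first $k$ eigenfunctions. By Proposition~\ref{prp:raise} and
\eqref{eq:E},
\[
 (\lambda_{k+1}-\beta^2)\|T_cu\|^2\le\qq_{\beta^2}(T_cu)\le\qq_{\alpha^2}(u)\le0 .
\]
Since $T_cu\ne0$, we obtain $\lambda_{k+1}/\lambda_k\le\beta^2/\alpha^2$. The
second inequality of the theorem follows from \eqref{eq:mono}.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Optimality of the shift]
On the unit ball in $\R^3$ we have $\lambda_1=\pi^2$,
$\mu_2=\mu_3=\mu_4=(2.08\ldots)^2$ and $\mu_5=(3.34\ldots)^2$. Hence
$\mu_{k+3}<\lambda_k$ cannot be replaced by $\mu_{k+4}\le\lambda_k$.
\end{example}

\begin{example}[Optimality of the ratio]
Let $\Omega$ consist of $k$ disjoint unit balls centred on the $t$-axis. This is
a body of revolution with $\lambda_k=j_{d/2-1}^2$ and $\lambda_{k+1}=j_{d/2}^2$,
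so equality holds in Theorem~\ref{thm:ppw}.
\end{example}

\begin{example}[Solid tori]
Rotate the disc $(\varrho-a)^2+t^2<1$, with $1<a<2$, about the $t$-axis in
$\R^3$. The resulting solid torus is not simply connected, and the mean curvature
of its boundary changes sign. The results of~\cite{LW86} under curvature
conditions therefore do not apply. Theorem~\ref{thm:lw} gives
$\mu_{k+3}<\lambda_k$ for all $k$.
\end{example}

\begin{example}[Circular domains]
Every bounded Reinhardt domain in $\C^n$, $n\ge2$, is circular, and so is the unit
ball of every complex norm on $\C^n$. Theorem~\ref{thm:ppw} applies to all of
them. In the second case, the symmetry group may be just a circle, however large
the dimension is.
\end{example}

\end{document}
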